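\documentclass[aps,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Non--circular stationary spacetimes; conformal flatness
and the exact range of Collinson's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Collinson's theorem, that conformally flat circular stationary
axisymmetric spacetimes are static, is extended to every dimension
$n\ge4$ and any number $m$ of axial symmetries, with circularity
required at one point only. Circularity can be dropped altogether if and
only if $n\le 2m+1$. In four dimensions a single formula gives all
conformally flat stationary cyclic symmetric metrics, including two
branches absent from the earlier classification. For those with an axis,
the only obstruction to staticity is one constant, which measures the
energy flux along the axis. This corrects a theorem of Ay\'on--Beato,
Campuzano and Garc\'{\i}a. A conformally flat isolated body containing
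part of its axis is shown to be static, whatever its matter content.
\end{abstract}

\maketitle

The distinction between cyclic and axial symmetry goes back to Carter
(1970)~\cite{car}. A Killing vector $\eta$, spacelike where it is not
zero, is {\it cyclic} if it generates an action of $SO(2)$, with period
$2\pi$. It is {\it axial} if it also vanishes somewhere, and its zeros
form the axis, see Mars and Senovilla (1993)~\cite{ms}. In what follows a
spacetime is a smooth connected Lorentzian manifold of dimension $n\ge4$
and signature $(-+\cdots+)$. It is stationary if it carries an everywhere
timelike Killing vector $\xi$. The given Killing vectors are always
assumed to commute. A vector and its one--form share the same letter, and
$|v|=|g(v,v)|^{1/2}$.

A spacetime with given Killing vectors $\xi_1,\dots,\xi_k$ is
{\it circular} if
\begin{equation}\label{circ}
\xi_1\wedge\dots\wedge\xi_k\wedge d\xi_a=0,\qquad a=1,\dots,k .
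\end{equation}
It is circular at a point $p$ if the $\xi_a$ are independent at $p$ and
(\ref{circ}) holds there. As in Ref.~\cite{abcg}, it is {\it static} if
some timelike constant combination $v$ of the given vectors satisfies
$v\wedge dv=0$. For $n=4$, Garc\'{\i}a and Campuzano (2003)~\cite{gc2}
sorted the stationary metrics into circular cyclic (CSCM), circular
axisymmetric (CSAM), and their non--circular counterparts (N--CSCM,
N--CSAM).

Collinson (1976)~\cite{col} proved that a conformally flat CSAM is
static. Garc\'{\i}a and Campuzano (2002)~\cite{gc1} found non--static
conformally flat CSCM, and Ref.~\cite{gc2} raised the question whether
circularity is needed in Collinson's theorem. The literature contains two
incompatible answers. Barnes and Senovilla (2003)~\cite{bs} pointed out
that certain perfect fluids of Barnes and Rowlingson (1990)~\cite{br} are
non--circular counterexamples. Later, Ay\'on--Beato, Campuzano and
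Garc\'{\i}a~\cite{abcg} integrated the non--circular equations, and
concluded that a conformally flat stationary cyclic spacetime is
axisymmetric exactly when it is static.

The question is settled below in all dimensions. Theorem 1 completes the
classification of Ref.~\cite{abcg}. Theorem 2 shows that circularity at
one point implies circularity everywhere. Theorem 3 finds all the
four--dimensional counterexamples and the obstruction they carry, which
decides the conflict in favor of Ref.~\cite{bs}. Theorem 4 is the general
form of Collinson's theorem. No field equations are assumed, except for
the vacuum exterior in the Corollary.

We use the following classical facts, for which see e.g.\
Ref.~\cite{mp}. A conformally flat spacetime is covered by connected
{\it flat charts}, in which $g=e^{2u}dx\cdot dx$, the dot being the
Minkowski product. A special conformal transformation achieves $du=0$ at
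the origin. In a flat chart the conformal Killing vectors are the
polynomial fields
\begin{equation}\label{ckv}
v+Fx+\sigma x+2(b\cdot x)x-(x\cdot x)\,b ,
\end{equation}
with $F$ skew, and (\ref{ckv}) is a Killing vector of $g$ when the
derivative of $u$ along it equals $-\sigma-2b\cdot x$. The chart is
conformal to an open set of rays of the null cone of $\mathbb R^{2,n}$.
The fields (\ref{ckv}) then become the elements of $so(2,n)$, the field
$Fx$ becoming $F$ acting on $\mathbb R^{1,n-1}\subset\mathbb R^{2,n}$. By
Liouville's theorem a change of chart is analytic and acts by conjugation
in $O(2,n)$. For Killing vectors, the equations (\ref{circ}),
$v\wedge dv=0$ and $g(v,w)=0$ are conformally invariant, hence polynomial
in each flat chart. If one of them holds on an open set, it therefore
holds everywhere. We refer to this as {\it continuation}.

\medskip
\noindent{\bf Theorem 1.} {\it Around each point of an open dense set, a
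four--dimensional conformally flat stationary cyclic symmetric spacetime
has coordinates $x$ and $z^i=(t,\phi,y)$ with $\xi=\partial_t$,
$\eta=\partial_\phi$ and
\begin{equation}\label{pencil}
ds^2=e^{-2Q(x,y)}\left[-\frac{dx^2}{\det G}+G_{ij}\,dz^idz^j\right],
\qquad G=A+xB ,
\end{equation}
where $A$ and $B$ are constant symmetric $3\times3$ matrices. Conversely,
(\ref{pencil}) is conformally flat for any $A$, $B$ and $Q$, wherever $G$
has signature $(-++)$.}

\smallskip
\noindent{\it Proof.} The first step is to find a third symmetry.
Richardson~\cite{ric} proved that in a complex semisimple Lie algebra the
pairs lying in a common Cartan subalgebra are dense among all commuting
pairs. The dimension of the kernel of $Z\mapsto([Z,\xi],[Z,\eta])$ cannot
drop in a limit, and is unchanged by complexification. Since $so(2,4)$
has rank three, every flat chart carries a conformal Killing vector
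$\zeta$ which commutes with $\xi$ and $\eta$ and is not a constant
combination of them.

Suppose that $\zeta=f_1\xi+f_2\eta$ on an open set where $\eta\neq0$.
Commutativity makes $f_1$ and $f_2$ constant along the orbits. The
conformal Killing equation reads $df_1\,\xi+df_2\,\eta=\kappa g$ for some
function $\kappa$, with symmetrized products. Its restriction to an orbit
gives $\kappa=0$. Its mixed components then give $df_1=df_2=0$, because
the orbits are non--null. So $\zeta$ is a constant combination of $\xi$
and $\eta$ on an open set, hence on the chart, a contradiction. Thus
$\xi,\eta,\zeta$ are independent on an open dense set, where they span
timelike hypersurfaces.

All three fields commute with $\xi$, so they are Killing vectors of
$\tilde g=g/|\xi|^2$. In Gaussian coordinates based on one of the
hypersurfaces,
\[
\tilde g=ds^2+h_{ij}(s)\,dz^idz^j,\qquad
(\xi,\eta,\zeta)=(\partial_t,\partial_\phi,\partial_y).
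\]
Put $K=\frac12h^{-1}\dot h$, the overdot denoting $d/ds$. The slices are
flat and $K$ is constant on each. For $v,w$ tangent to them, the Gauss,
Codazzi and Riccati equations give the curvature operator
\[
{\cal R}(v\wedge w)=-Kv\wedge Kw,\qquad
{\cal R}(\partial_s\wedge v)=-\partial_s\wedge(\dot K+K^2)v .
\]
The Weyl tensor vanishes if and only if
${\cal R}(a\wedge b)=Sa\wedge b+a\wedge Sb$ for a self--adjoint $S$. Such
an $S$ is the Schouten tensor, which is block diagonal here. As the
slices are three--dimensional, the first equation determines $S$ on them
uniquely:
\[
S=K^2-({\rm tr}K)K+\tfrac14\left[({\rm tr}K)^2-{\rm tr}K^2\right]{\bf 1}.
\]
This is checked on eigenvectors when $K$ is diagonalizable over
$\mathbb C$, and follows in general by continuity. The second equation
asks that $S+\dot K+K^2$ be a multiple of the identity. Conformal
flatness is therefore equivalent to
\begin{equation}\label{weyl}
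\dot K+2K^2-({\rm tr}K)K\propto{\bf 1}.
\end{equation}

Let $D=\sqrt{-\det h}$ and $dr=D\,ds$. Denote $d/dr$ by a prime and put
$L=h^{-1}h'$. Then $K=DL/2$ and $D'=D\,{\rm tr}L/2$, so the left side of
(\ref{weyl}) equals
\[
\tfrac12D^2(L'+L^2)=\tfrac12D^2\,h^{-1}h'' .
\]
Hence $\tilde g=-dr^2/\det h+h_{ij}dz^idz^j$ is conformally flat if and
only if $h''=\lambda(r)h$ for some function $\lambda$. The case
$\lambda=0$ proves the converse statement.

In general $h=u_0A+u_1B$, where $u_0,u_1$ solve $u''=\lambda u$ with
initial data $(1,0)$ and $(0,1)$ at the chosen point. Their Wronskian is
$1$, so $x=u_1/u_0$ satisfies $dr=u_0^2\,dx$. Also $h=u_0G$ and
$\det h=u_0^3\det G$. Thus $\tilde g$ is $u_0$ times the bracket in
(\ref{pencil}). The factor relating $g$ to the bracket does not depend on
$t$ or $\phi$, since $\xi$ and $\eta$ preserve both metrics. $\Box$

\medskip
One may choose $\zeta$ orthogonal to $\xi$ and $\eta$ at the chosen
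point, so that $A_{ty}=A_{\phi y}=0$. At $x=0$ the conditions
(\ref{circ}) then read
\begin{equation}\label{B}
B_{ty}=B_{\phi y}=0 .
\end{equation}
They make $G$ block diagonal for all $x$, so (\ref{B}) characterizes the
circular metrics.

To compare with earlier work, consider the linear span of the $2\times2$
Gram matrices of $\xi,\eta$ over a coordinate patch. It is conformally
invariant, and by Theorem 1 its dimension is at most two. If the
dimension is two, then in suitable Killing coordinates it is spanned by
$d\tau^2+\epsilon\,d\sigma^2$ and $d\tau\,d\sigma$. The cases
$\epsilon=1,-1,0$ are inequivalent, since the discriminant is
respectively indefinite, definite and degenerate on the span. The generic
cases $\epsilon=\pm1$ are those found in Eqs.~(36) and (B8) of
Ref.~\cite{abcg}. Two branches do not appear there. One is $\epsilon=0$,
which contains, with $C=C_0+C_1x$ and $H=K_0+K_1x$,
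\[
ds^2=e^{-2Q}\left[\frac{dx^2}{x^2C-H^2}-d\tau^2-2x\,d\tau\,d\sigma
+2H\,d\sigma\,dy+C\,dy^2\right].
\]
In the other the span has dimension one, as for
\[
ds^2=e^{-2Q}\left[\frac{dx^2}{C+(\alpha^2-\beta^2)x^2}-dt^2+d\phi^2
+2x(\alpha\,dt+\beta\,d\phi)\,dy+C\,dy^2\right].
\]
These metrics are non--circular unless $H\equiv0$ or $\alpha=\beta=0$,
respectively.

That circularity can be tested at a single point is true in any
dimension, and at any point where the Killing vectors are independent.

\medskip
\noindent{\bf Theorem 2.} {\it Let a conformally flat spacetime have
$k\ge2$ commuting Killing vectors, one of them timelike. If it is
circular at one point, it is circular.}

\smallskip
\noindent{\it Proof.} Take a flat chart centered at the point, with
$du(0)=0$. Write $\xi_a$ in the form (\ref{ckv}), with coefficients
$v_a,F_a,\sigma_a,b_a$. The Killing condition gives $\sigma_a=0$. The
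$v_a$ are a basis of a timelike subspace $P$, and circularity at the
origin says that the two--forms $F_a$ vanish on $P^\perp\times P^\perp$.

The constant term of $[\xi_a,\xi_c]=0$ is $F_cv_a=F_av_c$. So
$v_d\cdot F_av_c$ is symmetric in $a,c$ and skew in $c,d$, hence zero.
Each $F_a$ therefore maps $P$ into $P^\perp$ and $P^\perp$ into $P$. The
linear term of the commutator is
\[
F_cF_ax+2(b_c\cdot v_a)x+2(b_c\cdot x)v_a-2(x\cdot v_a)b_c
-(a\leftrightarrow c)=0 .
\]
For $x\in P$, its projection on $P^\perp$ gives
$(x\cdot v_a)b_c^\perp=(x\cdot v_c)b_a^\perp$. Take $a\ne c$ and choose
$x\in P$ with $x\cdot v_a=1$, $x\cdot v_c=0$. It follows that every $b_c$
lies in $P$.

By (\ref{ckv}), we now have $\xi_a(x)\in P$ for all $x\in P^\perp$. The
plane $P^\perp$ is thus orthogonal to the orbits at each of its points.
Its images under the flows of the $\xi_a$ foliate a neighborhood of the
origin by surfaces orthogonal to the orbits. So (\ref{circ}) holds there,
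and everywhere by continuation. $\Box$

\medskip
We now turn to spacetimes with an axis. The next lemma adapts the
familiar fact that Minkowski space, with an axis removed, is conformal to
a region of the product of anti--de Sitter space with a circle.

\medskip
\noindent{\bf Lemma.} {\it Let a conformally flat stationary spacetime
have $m\ge1$ linearly independent axial Killing vectors $\eta_i$. On an
open dense subset of any flat chart, $g$ is conformal to
\begin{equation}\label{prod}
\hat g=g_{\rm AdS}+\sum_{j=1}^{l}\left(d\rho_j^2+\rho_j^2d\phi_j^2\right),
\qquad \sum_j\rho_j^2=1,
\end{equation}
where $g_{\rm AdS}$ is the anti--de Sitter metric of unit radius and
dimension $n-2l+1$, and $2m\le2l\le n$. Moreover
\[
\eta_i=\sum_jk_{ij}\partial_{\phi_j},\qquad
\xi=\chi+\sum_jw_j\partial_{\phi_j}.
\]
Here $k_{ij}$ and $w_j$ are constants, $(k_{ij})$ has rank $m$ and no
zero column, and $\chi$ is a timelike Killing vector of $g_{\rm AdS}$. If
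$n=4$ and $m=1$, then $l=1$ and $\hat g=g/|\eta|^2$ everywhere off the
axis.}

\smallskip
\noindent{\it Proof.} Center a flat chart with $du(0)=0$ at a zero of
$\eta_i$. The Killing condition and its first derivative at the origin
give $\sigma=0$ and $b=0$, so $\eta_i=F_ix$. Commutativity gives
$F_i\,\xi(0)=0$ with $\xi(0)$ timelike, so $F_i\in so(n-1)$. As an
element of $so(2,n)$, $\eta_i$ therefore has a positive definite image
$W_i$. By connectedness this is so in every flat chart.

Fix one chart. Since $\eta_2$ preserves $W_1$ and $W_1^\perp$, the space
$W_1+W_2=W_1\oplus(W_2\cap W_1^\perp)$ is positive definite. By
induction, so is $W=\sum W_i$. The $\eta_i$ annihilate $W^\perp$ and have
no common kernel in $W$, while $\xi$ preserves both subspaces. On the
Euclidean space $W$ these commuting skew operators are simultaneously
rotations of $l$ orthogonal planes. Let $\rho_j,\phi_j$ be polar
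coordinates in these planes, and let $k_{ij}$ and $w_j$ be the rates of
rotation.

The null cone is $\langle Y,Y\rangle+\sum\rho_j^2=0$, with $Y\in
W^\perp=\mathbb R^{2,n-2l}$. Its section $\sum\rho_j^2=1$ carries the
metric (\ref{prod}). The part of $\xi$ acting on $W^\perp$ is $\chi$, and
$\hat g(\chi,\chi)\le\hat g(\xi,\xi)<0$. Finally, an element of $so(3)$
rotates a single plane, at unit rate if the period is $2\pi$. This gives
the last statement. $\Box$

\medskip
\noindent{\bf Theorem 3.} {\it For a four--dimensional conformally flat
stationary axisymmetric spacetime there are constants $\omega,\mu,J$
such that, around each point of an open dense set,
\begin{equation}\label{axi}
ds^2=\Omega^2(\rho,y)\left[-dt^2-J\rho^2\,dt\,dy+(1+\mu\rho^2)\,dy^2
+\frac{d\rho^2}{1+\mu\rho^2+\frac14J^2\rho^4}+\rho^2d\phi^2\right],
\end{equation}
with $\eta=\partial_\phi$ and $\chi=\xi-\omega\eta=\partial_t$.
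Conversely, for any $\mu$, $J$ and any smooth positive function $\Omega$
of $(\rho^2,y)$, this metric is conformally flat and has a regular axis at
$\rho=0$. At every point of the axis
\begin{equation}\label{flux}
|J|=|\xi|\;|R_{ab}\,\xi^ae^b| ,
\end{equation}
where $e$ is a unit tangent to the axis orthogonal to $\xi$. The
following are equivalent: (i) $J=0$; (ii) the spacetime is static; (iii)
it is circular; (iv) $\xi$ is a Ricci eigenvector at one point of the
axis.}

\smallskip
\noindent{\it Proof.} By the Lemma, off the axis $\hat
g=g/|\eta|^2=g_{\rm AdS}+d\phi^2$ locally, and $\chi=\xi-\omega\eta$ is
orthogonal to $\eta$. By continuation, one constant $\omega$ serves for
the whole spacetime. Let the dot, $\nabla$ and the volume form
$\varepsilon$ now refer to the three--dimensional $g_{\rm AdS}$. Define
$\psi$ by $\nabla_a\chi_b=\varepsilon_{abc}\psi^c$. The Killing identity
$\nabla_a\nabla_b\chi_c=g_{ab}\chi_c-g_{ac}\chi_b$ gives
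$\nabla_a\psi_b=\varepsilon_{abc}\chi^c$. These two equations show that
$\psi$ is a Killing vector commuting with $\chi$, and that
\[
\mu=\chi\cdot\chi+\psi\cdot\psi,\qquad J=-2\,\chi\cdot\psi
\]
have zero gradient. The complement of the axis is connected, so $\mu$ and
$|J|$ are global constants. The sign of $J$ depends on the orientation.

The function $V=-\chi\cdot\chi=|\chi|^2/|\eta|^2$ satisfies
\[
\nabla_aV=-2\varepsilon_{abc}\chi^b\psi^c,\qquad
\nabla V\cdot\nabla V=4V(V+\mu)+J^2 .
\]
It is analytic in flat charts and tends to infinity at the axis. Hence
$dV\neq0$ on an open dense set, where $\chi$ and $\psi$ are independent.
There $\chi$, $\psi$ and $\nabla V/(\nabla V\cdot\nabla V)$ commute, and
can be taken as $\partial_t$, $\partial_y$ and $\partial_V$. This gives
\begin{equation}\label{btz}
\hat g=-V\,dt^2-J\,dt\,dy+(V+\mu)\,dy^2
+\frac{dV^2}{4V(V+\mu)+J^2}+d\phi^2 .
\end{equation}
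The substitution $V=\rho^{-2}$ yields (\ref{axi}), with $\Omega=|\chi|$.
Conversely, (\ref{axi}) has the form (\ref{pencil}) with $x=\rho^2/2$.
Its bracket differs from the Minkowski metric by multiples of
$\rho^2dt\,dy$, $\rho^2dy^2$ and $(\rho\,d\rho)^2$ with coefficients
smooth in $\rho^2$. So the axis is regular.

In the metric $\hat g$ one has $\eta=d\phi$, $d\xi=d\chi$ and
$\chi\wedge d\chi=-J\varepsilon$. Thus (\ref{circ}) holds exactly when
$J=0$, and $\chi$ is then hypersurface orthogonal. If $J\ne0$, no
combination $\chi+c\eta$ is hypersurface orthogonal, since its twist form
restricts to $-J\varepsilon$ on $\phi={\rm const}$. This proves the
equivalence of (i), (ii) and (iii).

Now write $g=e^{2u}\hat g$ with $u=\ln|\eta|$. Modulo multiples of $g$,
the Ricci tensor of $g$ is
$\widehat{\rm Ric}-2(\hat\nabla du-du\otimes du)$. Let $e,e'$ be a
$g$--orthonormal basis of the plane orthogonal to $\xi$ and $\eta$. Since
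$\eta$ is $\hat g$--parallel and $\chi(u)=\eta(u)=0$,
\[
{\rm Ric}(\xi,e)=2\,du(\nabla_e\chi)=2\,\varepsilon(e,\nabla u,\psi)
=\frac JV\,\varepsilon(e,\nabla u,\chi).
\]
In the last step $e$ and $\nabla u$ are orthogonal to $\chi$, so only the
component $J\chi/(2V)$ of $\psi$ contributes. Next,
$\varepsilon(e,\nabla u,\chi)=\pm\sqrt V\,e'(u)$, because the conformal
rescalings of $e$ and $e'$ cancel. Therefore
\begin{equation}\label{flux2}
|\chi|\;{\rm Ric}(\xi,e)=\pm J\,e'(|\eta|).
\end{equation}

Approach a point of the axis along a geodesic normal to it, with $e'$
along the gradient of $|\eta|$. In normal coordinates $\eta$ is a
rotation, so this gradient and $\eta/|\eta|$ tend to an orthonormal pair
normal to the axis (elementary flatness~\cite{ms}). Also $\chi\to\xi$,
and (\ref{flux2}) becomes (\ref{flux}). On the axis $R^a{}_b\xi^b$ is
invariant under the rotation, hence is a combination of $\xi$ and $e$.
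So (\ref{flux}) shows that (i) and (iv) are equivalent. $\Box$

\medskip
Through the Einstein equations, (\ref{flux}) identifies $|J|$ with
$8\pi|\xi|^2$ times the energy flux along the axis measured by the
stationary observers. With $V+\mu$ as the squared radius, the first four
terms of (\ref{btz}) are the BTZ metric~\cite{btz} of mass $\mu$ and
angular momentum $J$. A product of a line with the BTZ metric was noticed
in Ref.~\cite{gc1} for the static solutions, with both Killing vectors
tangent to the BTZ factor. Here $\eta$ is the flat direction, and
$\partial_y$ is in general only a conformal Killing vector.

The disagreement with Ref.~\cite{abcg} can now be located. In the metric
(36) of that paper an axis requires $\epsilon=1$ and $K_1=\pm K_0$. The
same conditions make one of the vectors
$\partial_\tau\pm\partial_\sigma$ hypersurface orthogonal, and staticity
was inferred from this. Take $K_1=K_0$, the other sign being symmetric.
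The one--forms of the two vectors are $-ke^{-2Q}$ times
\[
(1+x)(d\tau+d\sigma-K_0\,dy),\qquad
(1-x)(d\tau-d\sigma)+K_0(1+x)\,dy .
\]
For $K_0\neq0$ only the first is hypersurface orthogonal. But it is the
one that vanishes on the axis $x=-1$. It is the spacelike axial vector,
and staticity does not follow.

For the isolated bodies which motivated Ref.~\cite{abcg}, circularity and
staticity can nevertheless be proved.

\medskip
\noindent{\bf Corollary.} {\it Let a four--dimensional conformally flat
stationary cyclic symmetric spacetime be matched, without a surface
layer, to a connected stationary axisymmetric vacuum exterior containing
part of its axis. Suppose that the Killing vectors of the two sides are
tangent to the matching hypersurface $\Sigma$ and agree on it. Then the
interior is circular, whatever its matter content. If it contains a point
of the axis, it is static.}

\smallskip
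\noindent{\it Proof.} In vacuum the duals of the four--forms
(\ref{circ}) are constant~\cite{pap}. They vanish on the axis, so the
exterior is circular. As observed by Vera~\cite{ver}, the circularity
conditions pass to the other side of $\Sigma$. Indeed, take a point of
$\Sigma$ off the axis. Let $N$ be the unit normal, and $e$ a unit tangent
to $\Sigma$ orthogonal to the orbit. The conditions there read
$g(\nabla_e\xi,N)=g(\nabla_e\eta,N)=0$. These quantities are components
of the second fundamental form of $\Sigma$, which is the same on both
sides. So the interior is circular at one point, and Theorems 2 and 3
apply. $\Box$

\medskip
It remains to state Collinson's theorem in general, and to decide when
its hypothesis of circularity is superfluous.

\medskip
\noindent{\bf Theorem 4.} {\it Consider conformally flat stationary
spacetimes of dimension $n\ge4$ with $m\ge1$ linearly independent axial
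Killing vectors.\\
(a) If such a spacetime is circular at one point, it is static.\\
(b) If $n\le2m+1$, every such spacetime is circular and static.\\
(c) If $n\ge2m+2$, there are such spacetimes in which no open set admits
any timelike hypersurface orthogonal Killing vector. They can be chosen
analytic, globally hyperbolic, geodesically complete, and obeying the
dominant energy condition.}

\smallskip
\noindent{\it Proof.} (a) By Theorem 2 the spacetime is circular. Work in
the metric (\ref{prod}), where all $\rho_j\neq0$. The one--forms of the
axial vectors are $\eta_i=\sum_jk_{ij}\rho_j^2d\phi_j$. The part of
$\xi\wedge\eta_1\wedge\dots\wedge\eta_m\wedge d\eta_i=0$ which contains
$\chi$ gives
\[
\eta_1\wedge\dots\wedge\eta_m\wedge d\eta_i=0 .
\]
Contraction with the $\rho$ directions shows that the row space of
$(k_{ij}\rho_j^2)$ is locally independent of the $\rho_j$. The row space
of $(k_{ij})$ is then invariant under all diagonal matrices, so it is
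spanned by coordinate vectors. No column is zero, so it is all of
$\mathbb R^l$. Hence $l=m$.

The $\partial_{\phi_j}$ are now constant combinations of the $\eta_i$, so
$\chi=\xi-\sum\omega_i\eta_i$ is a Killing vector of $g$ on the whole
spacetime. Since $\eta_1\wedge\dots\wedge\eta_m$ is a nonzero multiple of
$d\phi_1\wedge\dots\wedge d\phi_m$, the conditions (\ref{circ}) reduce to
$\chi\wedge d\chi=0$. This equation and $g(\chi,\eta_i)=0$ hold
everywhere by continuation. By the Lemma, combinations of the $\eta_i$
have non--negative norm, so $g(\chi,\chi)\le g(\xi,\xi)<0$ everywhere.

(b) The inequalities $2m\le2l\le n\le2m+1$ force $l=m$. The anti--de
Sitter factor has dimension at most two, so $\chi\wedge d\chi=0$
identically. The preceding paragraph then gives circularity and
staticity.

(c) Let $g_0=-dt^2+g_{S^{n-1}}$ be the Einstein universe, with
$S^{n-1}\subset\mathbb R^n$. Put $Z=x^1+ix^2$, and let $\partial_\theta$
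be the rotation of the $(x^1,x^2)$ plane, so that $\partial_\theta Z=iZ$.
For $0<a<1$ and $0<\delta<1$ define
\[
g=(1+\delta f)^2g_0,\qquad f={\rm Re}\,(Ze^{-iat}),\qquad
\xi=\partial_t+a\,\partial_\theta .
\]
Then $\xi$ is a timelike Killing vector of $g$. The rotations of the
planes $(x^3,x^4),\dots,(x^{2m+1},x^{2m+2})$ are axial Killing vectors
commuting with it. For $n=4$ this choice of Killing vectors is modeled on
the example of Refs.~\cite{br,bs}.

A Killing vector $v$ of $g$ on a connected open set extends to a global
conformal Killing vector of $g_0$, with ${\cal L}_vg_0=2\kappa g_0$. It
has the form $v=c\,\partial_t+R+v_1$ with $R\in so(n)$. The part $v_1$
depends on $t$ through $e^{\pm it}$, as does $\kappa$, and $v_1=0$ if
$\kappa\equiv0$. The Killing equation is
\[
\kappa+\delta\,[v(f)+\kappa f]=0,
\]
and it holds globally by analyticity. The bracket contains only the
frequencies $\pm a$ and $\pm a\pm1$ in $t$, none of which is an integer.
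Hence $\kappa=0$ and $v_1=0$. Then $v(f)=0$ for all $t$ gives $RZ=iacZ$.

If $v$ is timelike somewhere, then $c\neq0$, and so $R\ne0$. In the
metric $g_0$, the part of $v\wedge dv$ containing $dt$ is
$-c\,dt\wedge dR$. It cannot vanish on an open set, because $R$ would
there be a nonzero parallel field on a round sphere. So $v$ is not
hypersurface orthogonal on any open set.

The metric $g$ is globally hyperbolic because $g_0$ is. The flow of $\xi$
carries every point to the compact slice $t=0$. Hence $|\xi|$ is bounded
away from zero, and the $\xi$--invariant Riemannian metric
$g+2\,\xi\otimes\xi/|\xi|^2$ is complete. Along a geodesic $\gamma$ of
$g$, both $g(\dot\gamma,\dot\gamma)$ and $g(\dot\gamma,\xi)$ are
constant. Its Riemannian speed is therefore bounded, and it is complete.

Finally, the Einstein tensor of $g_0$ has density $(n-1)(n-2)/2$ and
pressure $-(n-2)(n-3)/2$, so it obeys the dominant energy condition
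strictly. For small $\delta$ the same holds for $g$ on the compact slice
$t=0$, and hence everywhere. $\Box$

\medskip
In the terminology of Ref.~\cite{gc2}, and with $A_{ty}=A_{\phi y}=0$,
the conformally flat metrics in four dimensions are locally, on an open
dense set, the following:\\
\noindent CSCM: the metric (\ref{pencil}) with $B_{ty}=B_{\phi y}=0$,\\
\noindent N--CSCM: the metric (\ref{pencil}) with
$(B_{ty},B_{\phi y})\neq(0,0)$,\\
\noindent CSAM: the metric (\ref{axi}) with $J=0$, which is static,\\
\noindent N--CSAM: the metric (\ref{axi}) with $J\neq0$, in which no
timelike combination of $\xi$ and $\eta$ is hypersurface orthogonal.

Collinson's theorem thus takes the following form in four dimensions: a
conformally flat stationary axisymmetric spacetime is static if and only
if the energy flux along its axis vanishes at one point. In dimension $n$
with $m$ axial symmetries, the word {\it circular} may be deleted from
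the theorem precisely when $n\le2m+1$.

\end{document}
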